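\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{klem}{Key-Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{On $p$--local TAF-type Theories of Arbitrary Height via Cyclic Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To every Deligne--Mostow weight system on $n+2$ points, with common denominator $N$, we attach an explicit genus. For all primes $p\equiv1\bmod N$ we prove that it is $p$-integral, determine which localizations are Landweber exact, and count the points of maximal height $n$. This gives explicit homology theories of every height. It also proves the conjecture of von Bodecker and Thyssen for $U(1,1;\ZZ[i])$ and extends their height three theory from the primes $7$ and $13$ to all split primes.
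\end{abstract}

\section{Introduction}

Landweber, Ravenel and Stong \cite{LRS} built a homology theory of height two from the integral $\int(1-2\delta x^2+\epsilon x^4)^{-1/2}dx$. Their construction needs two facts: the formal group law with this logarithm is integral at odd primes, and it satisfies Landweber's criterion. Behrens and Lawson \cite{BL} reached all heights with their \emph{topological automorphic forms}, by splitting a one-dimensional summand off the $p$-divisible groups of the abelian varieties on a unitary Shimura variety. Their theory does not come with formulas for the group laws, and the examples computed in \cite{BL2,HL} have height two.

Von Bodecker and Thyssen obtained such formulas from curves. In \cite{vBT1} they considered the genus $\varphi^L$ with
\[
\log'_{\varphi^L}(x)=(1-2\alpha x^4+\beta x^8)^{-1/2},
\]
where $\alpha$ and $\beta$ generate the automorphic forms for $U(1,1;\ZZ[i])$. Their main theorem says that $\varphi^L$ is $p$-integral for $p\equiv1\bmod4$. They showed that inverting the cusp form $\Delta_G=2^{-8}(\alpha^2-\beta)$ gives a Landweber exact algebra of height two for $p=5,13$, and conjectured this for all $p\equiv1\bmod 4$. In the sequel \cite{vBT2} they used Picard curves to reach height three, with integrality for all $p\equiv1\bmod3$ and Landweber exactness for $p=7,13$. They report there that Lawson independently obtained a $p$-complete version. We know of no explicit genus of this type of height greater than three.

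\bigskip

The aim of this paper is to prove both integrality and Landweber exactness, in every height and at all split primes, for a class of genera containing these examples.

A \emph{weight system} consists of an integer $e\geq1$ and rational numbers $\mu_1,\dots,\mu_m$ with
\[
0<\mu_i<1,\qquad \mu_1+\dots+\mu_m=1+\tfrac1e .
\]
Let $N$ be the least common denominator of the $\mu_i$; it is a multiple of $e$. Put $\bar\mu=(\mu_1,\dots,\mu_m)$ if $e=1$ and $\bar\mu=(1-\frac1e,\mu_1,\dots,\mu_m)$ if $e>1$, and let $n+2$ be the length of $\bar\mu$. The entries of $\bar\mu$ add up to two, as in the work of Deligne and Mostow \cite{DM}. We think of them as attached to the points $(a_1,\dots,a_m)$, respectively $(\infty,a_1,\dots,a_m)$, of the projective line. We set
\[
\vol(\bar\mu)=\frac12\sum_{I:\ \bar\mu_I<1}(-1)^{|I|+1}(1-\bar\mu_I)^{n-1},\qquad \bar\mu_I=\sum_{i\in I}\bar\mu_i ,
\]
where $I$ runs through subsets of the $n+2$ indices, including the empty set.

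Call a tuple $a=(a_1,\dots,a_m)$ of elements of a field \emph{stable} (respectively \emph{semistable}) if $\sum_{a_i=t}\mu_i<1$ (respectively $\leq1$) for every $t$. Call it \emph{unstable} if it is not semistable. Finally, put $\delta=\prod_{i<j}(a_i-a_j)$.

\begin{thm*}
Give the $a_i$ degree $2e$, and define a rational genus $\varphi^\mu\colon MU_*\to\QQ[a_1,\dots,a_m]$ by
\[
\log'_{\varphi^\mu}(x)=\sum_{j\geq0}\varphi^\mu[\CC P^j]\,x^j=\prod_{i=1}^m(1-a_ix^e)^{-\mu_i}.
\]
Let $p\equiv1\bmod N$ be a prime, $k=\overline{\FF}_p$ and $R=\ZZ_{(p)}[a_1,\dots,a_m]$.
\begin{itemize}
\item[(i)] The genus $\varphi^\mu$ takes values in $R$. In particular, $\varphi^\mu(BP_*)\subset R$.
\item[(ii)] The group law has finite height at $a\in k^m$ if and only if $a$ is semistable. In that case its height $h$ is at most $n$, and $dv_1,\dots,dv_{h-1}$ are linearly independent at $a$.
\item[(iii)] Each of the heights $1,\dots,n$ occurs at a point with $\delta\neq0$. For $n\geq2$, all points of height $n$ satisfy $\delta\neq0$, and up to projective equivalence they define exactly
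\[
\vol(\bar\mu)\,(p-1)(p^2-1)\cdots(p^{n-1}-1)
\]
ordered configurations of $n+2$ points in $\PP^1(k)$.
\item[(iv)] For homogeneous $f\in R$, the $BP_*$-algebra $R[f^{-1}]$ is Landweber exact if and only if $f$ vanishes at all unstable points of $k^m$. For $f=\delta$ and for $f=v_n$ it is Landweber exact of height $n$.
\end{itemize}
\end{thm*}

Among the primes not dividing $N$, the congruence condition is also necessary for (iv); see Proposition \ref{sharp}. The simplest special cases take place over polynomial rings in $n$ variables.

\begin{cor*}
Let $n\geq2$, $r\geq1$ and $N\geq nr$. For each prime $p\equiv1\bmod N$, the genus with
\[
\log'(x)=(1+G_1x^N+G_2x^{2N}+\dots+G_nx^{nN})^{-r/N}
\]
takes values in $\ZZ_{(p)}[G_1,\dots,G_n]$. This ring is finite free over $\ZZ_{(p)}[v_1,\dots,v_n]$, and inverting the discriminant makes it Landweber exact of height $n$.
\end{cor*}

The case $(N,n,r)=(2,2,1)$ is the elliptic genus of \cite{LRS}. The case $(4,2,2)$ contains the main theorem of \cite{vBT1} and settles the conjecture made there.

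\begin{cor*}
For every prime $p\equiv1\bmod4$, the genus $\varphi^L$ makes $\ZZ_{(p)}[\alpha,\beta][\Delta_G^{-1}]$ a Landweber exact algebra of height two.
\end{cor*}

In the same way, the Picard curves of \cite{vBT2} give a theory of height three at every $p\equiv1\bmod3$. Further arithmetic ball quotients give theories of height four, five and six whose coefficients are automorphic forms (Corollary \ref{picard} and Remark \ref{automorphic}).

\bigskip

After recalling some facts about formal groups, we study the curves $y^N=\prod(z-a_i)^{N\mu_i}$. One eigenspace of their holomorphic differentials is a line, and we show that its Kodaira--Spencer map is surjective. Integrality follows by splitting the formal group of the Jacobian, which is the strategy of \cite{vBT1}. Instead of computing the $v_h$ prime by prime, we then use deformation theory to see that they vanish transversally. This argument also covers colliding branch points, because a stable collision simply produces the genus of a shorter weight system. The remaining collisions are handled by congruences for binomial coefficients. Finally, a degree computation on the moduli space of weighted points shows that height $n$ is attained.

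\subsubsection*{Remarks}

The passage from versal deformations of a $p$-divisible group to Landweber's criterion is the mechanism behind \cite{BL}. We do not need our family to be open in a Shimura variety, nor its monodromy to be discrete. Integral group laws with hypergeometric or geometric logarithms go back to Honda \cite{Ho} and Stienstra \cite{St}. A different approach to higher heights, through Artin--Schreier curves, is due to Gorbounov--Mahowald \cite{GM} and Ravenel \cite{Ra2}.

For $N=2$, parts (ii) and (iii) amount to Igusa's theorem \cite{Ig} on the $(p-1)/2$ supersingular Legendre parameters. Mass formulas for one-dimensional families of cyclic covers were proved by Cavalieri and Pries \cite{CP}. The existence of smooth covers outside the generic Newton stratum is studied in \cite{LMPT,LMS}. Cutting out height strata by successive Hasse invariants is a standard method, see e.g.\ \cite{GK}. The number $\vol(\bar\mu)$ is, up to normalization, the known volume of a polygon space \cite{Ko,Ma}; we rederive it in the form we need.

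Our results concern homology theories. We make no claim about $E_\infty$-structures or about a comparison with the spectra of \cite{BL}. Every height $n$ is reached at infinitely many primes, but at a fixed prime $p$ the construction stops at height $2p-4$.

\section{Preliminaries}

This section lists the standard results that we use. Throughout the paper, $k=\overline{\FF}_p$ and $k[\eps]$ is the ring of dual numbers.

\subsection{Formal group laws and Landweber's criterion}\label{fgl}

A formal group law $F$ over a $\ZZ_{(p)}$-algebra $B$ is strictly isomorphic to its $p$-typification, which is classified by a map $BP_*\to B$. We write $v_h\in B$ for the image of the $h$-th Hazewinkel generator and put $I_h=(p,v_1,\dots,v_{h-1})$. The following facts can be found in \cite[Appendix A2]{Ra}.

If $B$ is torsion free and $\log_F'(x)=\sum_{j\geq1}c_jx^{j-1}$, then the numbers $\ell_r=c_{p^r}/p^r$ satisfy
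\begin{equation}\label{haz}
p\,\ell_r=\sum_{0\leq i<r}\ell_i\,v_{r-i}^{p^i};\qquad\text{in particular } v_1=c_p .
\end{equation}
For any $B$ we have $[p]_F(x)\equiv v_hx^{p^h}$ modulo $I_h$ and terms of higher order. Consequently, if $F\to F'$ is an isomorphism with linear coefficient $\kappa$, then $F$ and $F'$ have the same ideals $I_h$, and
\begin{equation}\label{scaling}
v_h(F')\equiv\kappa^{1-p^h}v_h(F)\pmod{I_h}.
\end{equation}
Over $k$, the height is the least $h$ with $v_h\neq0$.

A graded $BP_*$-algebra $B$ is \emph{Landweber exact} if $p$ is a non-zero-divisor in $B$ and $v_h$ is a non-zero-divisor in $B/I_h$ for all $h\geq1$. Then $BP_*(\cdot)\otimes_{BP_*}B$ is a homology theory \cite{La}. We say that $B$ has \emph{height $n$} if $I_n\neq B=I_{n+1}$.

\subsection{Deformations of $p$-divisible groups}\label{pdiv}

We refer to \cite{Ta,Me,MM}. Over a ring in which $p$ is nilpotent, the formal completion $\widehat\cG$ of a $p$-divisible group $\cG$ is a formal Lie group. Over $k$ and $k[\eps]$, connected $p$-divisible groups are the same as formal Lie groups of finite height. A $p$-divisible group $\cG$ over $k$ is the product of its connected and its \'etale part, and its height is $\dim\cG+\dim\cG^\vee$.

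By Grothendieck--Messing theory, the deformations of $\cG$ to $k[\eps]$ are classified by the lifts of the Hodge filtration, that is, by $\Hom(\omega_\cG,\Lie\cG^\vee)$. This classification is compatible with direct sums. Suppose that $\cG=J[p^\infty]$ for the Jacobian $J$ of a curve $C$. Then a deformation of $C$ with class in $H^1(C,T_C)$ induces the deformation of $\cG$ given by cup product with that class,
\[
H^0(C,\Omega^1)\to H^1(C,\cO).
\]

\section{The geometry of the cyclic covers}

We fix a weight system and a prime $p\nmid N$. We determine the differentials on the associated curves, compute their variation, and describe the moduli space of the branch points.

\subsection{A family of cyclic covers}

Over $\ZZ[\frac1N,\zeta_N][a_1,\dots,a_m,\delta^{-1}]$, let $C\to\PP^1$ be the normalization of the $z$-line in
\begin{equation}\label{curve}
y^N=\prod_{i=1}^m(z-a_i)^{N\mu_i}.
\end{equation}
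The cover is tame. Its ramification index over $a_i$ is the denominator $e_i$ of $\mu_i$, and over $\infty$ it is $e$. \'Etale locally it is obtained by extracting a root of a local coordinate, so $C$ is a smooth projective curve whose formation commutes with base change. The geometric fibres are connected by the minimality of $N$. We write $C_a$ for the fibre at $a$.

An $N$-th root of unity $\zeta$ acts on $C$ by $y\mapsto\zeta^{-1}y$. A subscript $\chi$ (respectively $\bar\chi$) denotes the eigenspace on which every $\zeta^*$ is multiplication by $\zeta$ (respectively $\zeta^{-1}$). Put
\[
\omega=\frac{dz}{y},\qquad \Pi(z)=\prod_{i=1}^m(z-a_i),\qquad g_a(x)=\prod_{i=1}^m(1-a_ix^e)^{-\mu_i}.
\]
The substitution $z=x^{-e}$, $y=x^{-e-1}g_a(x)^{-1}$ solves \eqref{curve}. It defines a section $P$ of $C$ over $z=\infty$, together with a formal coordinate $x$ at $P$. In this coordinate
\begin{equation}\label{expansion}
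\omega=-e\,g_a(x)\,dx .
\end{equation}

\begin{prop}\label{signature}
On each geometric fibre, $H^0(C_a,\Omega^1)_\chi$ is spanned by $\omega$. The space $H^0(C_a,\Omega^1)_{\bar\chi}$ consists of the forms
\[
\eta_\rho=\frac{\rho(z)\,y\,dz}{\Pi(z)},\qquad \rho\text{ a polynomial of degree at most }n-2 .
\]
In particular, $H^1(C_a,\cO)_\chi$ has dimension $n-1$.
\end{prop}

\begin{proof}
The rational differentials in the two eigenspaces are $\rho\,\omega$ and $\rho\,\eta_1$, where $\rho$ is a rational function of $z$. Away from the $a_i$ and $\infty$, the forms $\omega$ and $\eta_1$ have neither zeros nor poles. Over $a_i$ they have the orders $e_i(1-\mu_i)-1$ and $e_i\mu_i-1$, both of which lie in $[0,e_i)$. So regularity over the affine line means that $\rho$ is a polynomial.

Over $\infty$, the orders of $\omega$, $\eta_1$ and $\rho$ are $0$, $e(m-2)-2$ and $-e\deg\rho$. Hence $\rho$ must be constant in the first case. In the second case the condition is $\deg\rho\leq\lfloor m-2-\frac2e\rfloor=n-2$. The last claim is Serre duality.
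\end{proof}

The module $H^0(C,\Omega^1)$ is locally free and commutes with base change. Therefore $\omega$ is also a basis of its $\chi$-part in the family.

\subsection{The Kodaira--Spencer map}

Let $a\in k^m$ satisfy $\delta(a)\neq0$. A vector $\xi\in k^m$ determines the deformation $C_{a+\eps\xi}$ of $C_a$, and hence a class $\mathrm{ks}(\xi)\in H^1(C_a,T)$.

\begin{prop}\label{KS}
The linear map $k^m\to H^1(C_a,\cO)_\chi$, $\xi\mapsto\mathrm{ks}(\xi)\cup\omega$, is surjective.
\end{prop}

\begin{proof}
Let $\xi_i$ be the $i$-th basis vector, so that only $a_i$ moves. Over $\PP^1\setminus\{a_i\}$, rescaling $y$ by $1-\mu_i\eps/(z-a_i)$ trivializes the deformation and preserves $z$. Over a small Zariski neighbourhood of $a_i$, a similar rescaling gives a trivialization that replaces $z$ by $z-\eps$. The two trivializations differ by the vector field $\pm\partial/\partial z$, which is thus a \v{C}ech cocycle for $\mathrm{ks}(\xi_i)$.

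Contracting this cocycle with $\omega$ gives $\pm1/y$. The Serre duality pairing with $\eta_\rho$ is therefore
\[
\langle\mathrm{ks}(\xi_i)\cup\omega,\eta_\rho\rangle=\pm\sum_{Q\mapsto a_i}\Res_Q\frac{\rho(z)\,dz}{\Pi(z)}=\pm N\,\frac{\rho(a_i)}{\Pi'(a_i)} .
\]
If this vanishes for all $i$, then $\rho$ has $m>n-2$ distinct roots, so $\rho=0$. Hence the transpose of our map is injective.
\end{proof}

\subsection{Projective transformations}

For $\gamma=(\gamma_{ij})\in SL_2(k)$ put $j_\gamma(z)=\gamma_{21}z+\gamma_{22}$.

\begin{prop}\label{moebius}
Let $a\in k^m$ satisfy $\delta(a)\neq0$, and assume that all $a_i'=\gamma a_i$ are finite.
\begin{itemize}
\item[(a)] If $e=1$, there is an equivariant isomorphism $C_a\to C_{a'}$ under which $\omega$ pulls back to $\kappa\,\omega$, where $\kappa^N=\prod_ij_\gamma(a_i)^{N\mu_i}$.
\item[(b)] If $e>1$ and $a_0'=\gamma\infty$ is finite, then $C_a$ is equivariantly isomorphic to the curve of the weight system $(1;\bar\mu)$ at $(a_0',\dots,a_m')$.
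\end{itemize}
\end{prop}

\begin{proof}
For $z'=\gamma z$ we have
\[
z'-a_i'=\frac{z-a_i}{j_\gamma(z)j_\gamma(a_i)}\quad(i\geq1),\qquad z'-\gamma\infty=\frac{-1}{\gamma_{21}\,j_\gamma(z)},\qquad dz'=\frac{dz}{j_\gamma(z)^2},
\]
the middle formula being needed only in (b). The entries of $\bar\mu$ add up to two. So in both cases an isomorphism is given by $y'=\kappa^{-1}j_\gamma(z)^{-2}y$ for a suitable constant $\kappa$, and in (a) this constant is as stated.
\end{proof}

\subsection{The moduli space of weighted points}\label{moduli}

In this subsection $e=1$ and $m=n+2\geq4$. On $Y=(\PP^1_k)^m$ consider the line bundle $L=\cO(N\mu_1,\dots,N\mu_m)$. Its total degree $2N$ is even, so it is $PGL_2$-linearized.

We recall the following from geometric invariant theory (\cite[Chapter 3]{GIT}, cf.\ \cite[\S4]{DM}). A point of $Y$ is stable (semistable) for $L$ if and only if every set of coinciding entries has total weight $<1$ ($\leq1$). The quotient
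\[
M=\operatorname{Proj}\bigoplus_{j\geq0}H^0(Y,L^j)^{SL_2}
\]
of the semistable locus is an irreducible projective variety of dimension $n-1$. The stable locus $Y^s$ is the preimage of an open subset $M^s\subset M$. A stable configuration has at least three different entries, which can be moved to $0,1,\infty$. Hence $Y^s\to M^s$ is a $PGL_2$-torsor and $M^s$ is smooth. The bundle $L$ descends to a line bundle $\cL$ on $M^s$, a power of which extends to an ample line bundle on $M$. We denote the top self-intersection number of the resulting ample $\QQ$-divisor class by $(\cL^{n-1})$.

\begin{prop}\label{degree}
We have $(\cL^{n-1})=N^{n-1}\vol(\bar\mu)$. In particular, $\vol(\bar\mu)>0$.
\end{prop}

\begin{proof}
Let $d=Nj$. The $SL_2$-module $H^0(Y,L^j)$ is a tensor product of induced modules, so it has a good filtration \cite[II.4.21]{Ja}. By \cite[II.4.16]{Ja}, the dimension of its invariants is then the same as in characteristic zero, namely the multiplicity of the weight $0$ minus that of the weight $2$. This is the coefficient of $t^d$ in $(1-t)^{1-m}\prod_i(1-t^{d\mu_i+1})$. For large $d$ it equals
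\[
\sum_{\mu_I<1}(-1)^{|I|}\binom{d(1-\mu_I)-|I|+m-2}{m-2}.
\]
Since $\dim M=m-3$, this polynomial in $d$ has leading term $(\cL^{n-1})(d/N)^{m-3}/(m-3)!$. Extracting the coefficient of $d^{m-3}$ gives
\[
\frac{(\cL^{n-1})}{N^{n-1}}=\sum_{\mu_I<1}(-1)^{|I|}\Big(\frac{m-1}{2}-|I|\Big)(1-\mu_I)^{m-3}=\vol(\bar\mu)+\sum_{\mu_I<1}T_I ,
\]
where $T_I=(-1)^{|I|}(\frac m2-|I|)(1-\mu_I)^{m-3}$.

The sum of the $T_I$ over all subsets $I$ is zero, because it is the alternating sum over $\{0,1\}^m$ of a polynomial of degree less than $m$. Moreover, $T_I$ is unchanged when $I$ is replaced by its complement, and $T_I=0$ if $\mu_I=1$. Hence $\sum_{\mu_I<1}T_I=0$.
\end{proof}

\section{TAF via cyclic covers}

Let $F$ be the formal group law over $\QQ[a_1,\dots,a_m]$ with logarithm $\int g_a(x)\,dx$, and write $F_a$ for its specializations. We first prove that $F$ is integral, then determine its height at every point, and finally verify Landweber's criterion. Except in Proposition \ref{sharp} and the remark after it, we assume $p\equiv1\bmod N$.

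\subsection{The $p$-complete viewpoint}

Let $S$ be the $p$-adic completion of $\ZZ_p[a_1,\dots,a_m,\delta^{-1}]$. The $N$-th roots of unity lie in $\ZZ_p$, so we can consider $C$ and its Jacobian $J$ over $S$. Let $[\zeta]$ denote push-forward along the automorphism $\zeta$ of $C$. The idempotent $\frac1N\sum_\zeta\zeta^{-1}[\zeta]$ cuts out a direct summand $\cG$ of $J[p^\infty]$, with
\[
\omega_\cG=H^0(C,\Omega^1)_\chi=S\,\omega,\qquad \Lie\cG^\vee=H^1(C,\cO)_\chi .
\]
By Proposition \ref{signature}, $\cG$ has dimension one and height $n$. Working modulo $p^r$ and passing to the limit, we obtain a one-dimensional formal Lie group $\widehat\cG$ over $S$ which is a direct factor of $\widehat J$.

\begin{klem}
The law $F$ is defined over $R=\ZZ_{(p)}[a_1,\dots,a_m]$. Over $S$ it is isomorphic to $\widehat\cG$, by an isomorphism under which $\omega$ corresponds to $-e\,g_a(x)\,dx$.
\end{klem}

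\begin{proof}
The Abel--Jacobi map based at $P$, followed by the projection onto $\widehat\cG$, is a pointed map
\[
\operatorname{Spf}S[\![x]\!]=\widehat C_P\longrightarrow\widehat J\longrightarrow\widehat\cG .
\]
It pulls the invariant differential $\omega$ back to the expansion \eqref{expansion}, whose constant term $-e$ is a unit. So it is an isomorphism of formal schemes. Transporting the group structure, we get a formal group law over $S$ with invariant differential $g_a(x)\,dx$. As $S$ is torsion free, this law is $F$.

Thus the coefficients of $F$ lie both in $\QQ[a_1,\dots,a_m]$ and in $S$. The map $R/p\to S/p=\FF_p[a_1,\dots,a_m,\delta^{-1}]$ is injective, so the intersection of these two rings is $R$.
\end{proof}

\subsection{Reparametrization and collisions}\label{collisions}

Two identities let us pass to configurations with repeated entries.

\emph{Translation.} Put $\theta(x)=x(1-tx^e)^{-1/e}\in\ZZ[\frac1e][t][\![x]\!]$. Then
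\[
1-a_i\theta^e=\frac{1-(a_i+t)x^e}{1-tx^e},\qquad\theta'=(1-tx^e)^{-1-1/e}.
\]
Since $\sum\mu_i=1+\frac1e$, it follows that $g_a(\theta(x))\,\theta'(x)=g_{a+t}(x)$, where $a+t=(a_1+t,\dots,a_m+t)$. Hence $\theta$ is a strict isomorphism
\begin{equation}\label{translation}
F_{a+t}\cong F_a\qquad\text{over }R[t].
\end{equation}

\emph{Merging.} Let $a\in k^m$ be stable, with different values $b_1,\dots,b_l$, and put $\nu_j=\sum_{a_i=b_j}\mu_i$. Then $(e;\nu_1,\dots,\nu_l)$ is a weight system whose denominator divides $N$, and whose invariant $n$ has dropped by $m-l$. Consider the linear subspace of $\mathbb A^m_{\ZZ_{(p)}}$ given by the same coincidences as $a$. The restriction of $F$ to this subspace \emph{equals} the law of the weight system $\nu$, since the two have the same logarithm.

It remains to deal with the points that are not stable.

\begin{prop}\label{boundary}
Modulo $p$, the element $v_1$ is the coefficient of $x^{p-1}$ in the polynomial $\prod_i(1-a_ix^e)^{(p-1)\mu_i}$. If $a\in k^m$ is semistable but not stable, then $F_a$ has height one. If $a$ is unstable, then $F_a$ has infinite height.
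\end{prop}

\begin{proof}
The polynomial in question is $g_a^{1-p}$. We have $g_a=g_a^{1-p}g_a^p$ and $g_a^p\equiv1$ modulo $(p,x^p)$, so the first claim follows from \eqref{haz}.

Now suppose that $a$ is not stable. By \eqref{translation} we may assume that the entries equal to $0$ have total weight at least one. Let $K=\{i:a_i\neq0\}$ and $\mu_K=\sum_{i\in K}\mu_i$. If $a$ is semistable, then $\mu_K=\frac1e$. The polynomial above then has degree exactly $p-1$ at $a$, so $v_1(a)\neq0$.

If $a$ is unstable, then $\mu_K<\frac1e$. We work over $\ZZ_{(p)}[a_i:i\in K]$, with the other variables set to zero. There
\[
c_{p^r}=\sum_{\sum j_i=(p^r-1)/e}\ \prod_{i\in K}\binom{-\mu_i}{j_i}(-a_i)^{j_i}.
\]
Write $\{u\}_s$ for the least non-negative residue of $u\in\ZZ_p$ modulo $p^s$. Counting multiples of $p^s$ in the numerator and denominator of a binomial coefficient gives Kummer's formula
\[
\ord_p\binom uj=\#\{s\geq1:\{j\}_s>\{u\}_s\}.
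\]
As $N\mid p-1$, we have $\{-\mu_i\}_s=\mu_i(p^s-1)$, and $\{(p^r-1)/e\}_s=(p^s-1)/e$ for $1\leq s\leq r$. Every term of $c_{p^r}$ therefore satisfies
\[
\sum_{i\in K}\{j_i\}_s\geq\frac{p^s-1}{e}>\sum_{i\in K}\{-\mu_i\}_s\qquad(1\leq s\leq r).
\]
So for each of these $r$ values of $s$ there is an $i$ with $\{j_i\}_s>\{-\mu_i\}_s$, and the term is divisible by $p^r$. Thus all $\ell_r$ are integral. By \eqref{haz} and induction, all $v_r$ are divisible by $p$.
\end{proof}

\subsection{The height strata}

\begin{prop}\label{transversal}
Let $a\in k^m$ be stable. Then $F_a$ has height $h\leq n$, with $h<n$ if $\delta(a)=0$. The differentials $dv_1,\dots,dv_{h-1}$ are linearly independent at $a$.
\end{prop}

\begin{proof}
Differentials that are independent on a subspace are independent. So by merging it suffices to treat the case $\delta(a)\neq0$, for all weight systems. In this case the Key-Lemma identifies $F_a$ with the connected part of $\cG_a$, whence $h\leq n$.

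Fix $1\leq j<h$. Take the map $BP_*\to k$ that classifies the $p$-typification of $F_a$, and change its value on the $j$-th generator from $0$ to $\eps$. Conjugating back by the strict isomorphism with $F_a$, we get a deformation $F'$ of $F_a$ over $k[\eps]$ with
\[
v_1(F')=\dots=v_{j-1}(F')=0,\qquad v_j(F')=\eps .
\]
The product of $F'$ with the constant deformation of the \'etale part of $\cG_a$ is a deformation of $\cG_a$.

By Section \ref{pdiv}, the deformations of $\cG_a$ are classified by $\Hom(k\omega,H^1(C_a,\cO)_\chi)$, and $\cG_{a+\eps\xi}$ corresponds to $\omega\mapsto\mathrm{ks}(\xi)\cup\omega$. By Proposition \ref{KS}, the deformation just constructed is therefore isomorphic to $\cG_{a+\eps\xi}$ for some $\xi$. Passing to formal completions and using the Key-Lemma, we obtain an isomorphism $F_{a+\eps\xi}\cong F'$ that is the identity modulo $\eps$. Now \eqref{scaling} gives
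\[
dv_1(\xi)=\dots=dv_{j-1}(\xi)=0,\qquad dv_j(\xi)=1 .
\]
The existence of such a vector for every $j<h$ proves the independence.
\end{proof}

\begin{prop}\label{count}
Let $n\geq2$. The points of $k^m$ of height $n$ define exactly $\vol(\bar\mu)\prod_{h=1}^{n-1}(p^h-1)$ projective equivalence classes of ordered configurations. This number is positive.
\end{prop}

\begin{proof}
By Propositions \ref{boundary} and \ref{transversal}, all points of height $n$ have $\delta\neq0$. For such points the height depends only on the curve $C_a$ with its group action. By Proposition \ref{moebius}(b) we may thus assume $e=1$, and we use the notation of Section \ref{moduli}.

Let $X^s\subset Y^s$ be the set of stable points of $\mathbb A^m_k$. It is open and meets every orbit, so the quotient map $q\colon X^s\to M^s$ is smooth and surjective. For $1\leq h\leq n$, let $X_h\subset X^s$ be the subscheme defined by $v_1,\dots,v_{h-1}$. By Proposition \ref{transversal}, it is smooth of pure codimension $h-1$, or empty.

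\emph{Step 1: descent to $M^s$.} Let $a$ and $a'=\gamma a$ be points of $X^s$. After merging, Proposition \ref{moebius}(a) and the Key-Lemma provide an isomorphism $F_a\to F_{a'}$ with linear coefficient $\kappa$. Hence $X_h$ is a union of fibres of $q$, and \eqref{scaling} gives
\begin{equation}\label{law}
v_h(a)=\prod_{i=1}^mj_\gamma(a_i)^{(p^h-1)\mu_i}\cdot v_h(\gamma a)\qquad\text{for }a\in X_h(k).
\end{equation}
This is the transformation law of an invariant section of $L^{(p^h-1)/N}$, written in the standard trivialization over $\mathbb A^m$.

Since $q$ is open and surjective, $Z_h=q(X_h)$ is closed in $M^s$. Give it the reduced structure. Then $q^{-1}(Z_h)$ is reduced and so equals $X_h$; in particular $Z_h$ is smooth. The scheme $X_h\times_{Z_h}X_h$ is reduced as well, so descent can be checked on $k$-points. By \eqref{law}, $v_h$ descends to a section of $\cL^{(p^h-1)/N}$ over $Z_h$. For $h<n$, its zero scheme is the smooth divisor $Z_{h+1}$.

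\emph{Step 2: $Z_2$ is projective.} By Proposition \ref{boundary}, the reduction of $v_1$ has degree at most $(p-1)\mu_i$ in $a_i$. It therefore extends to a section of $L^{(p-1)/N}$ on all of $Y$, which is invariant by \eqref{law}. Again by Proposition \ref{boundary}, this section has no zero at a semistable point that is not stable, because every orbit meets $\mathbb A^m$. A power of it thus defines an ample divisor on $M$ that lies in $M^s$ and is the corresponding multiple of $Z_2$. So $Z_2$ is projective, and its degree with respect to $\cL$ is $\frac{p-1}{N}(\cL^{n-1})$.

\emph{Step 3: the count.} By Step 1, passing from $Z_h$ to $Z_{h+1}$ multiplies the degree by $(p^h-1)/N$. Hence the reduced finite scheme $Z_n$ has
\[
(\cL^{n-1})\prod_{h=1}^{n-1}\frac{p^h-1}{N}
\]
points. Proposition \ref{degree} completes the proof.
\end{proof}

\subsection{$p$-local homology theories}

\begin{proof}[Proof of the Theorem]
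Part (i) is the Key-Lemma, and part (ii) combines Propositions \ref{boundary} and \ref{transversal}.

Part (iii) is clear for $n=1$. For $n\geq2$, Proposition \ref{count} gives the count and a point of height $n$ with $\delta\neq0$. At this point $v_1,\dots,v_{n-1}$ belong to a system of local coordinates, so every smaller height occurs in each neighbourhood of it.

For (iv), suppose that $f$ vanishes at all unstable points. Clearly $p$ is a non-zero-divisor. Whether $v_h$ is a non-zero-divisor modulo $I_h$ can be tested in the local rings of $\mathbb A^m_k$ at the closed points $a$ with $f(a)\neq0$ and $v_1(a)=\dots=v_{h-1}(a)=0$. If $v_h(a)\neq0$, there is nothing to prove. Otherwise $a$ is semistable of height greater than $h$. By (ii), $v_1,\dots,v_h$ are then part of a regular system of parameters at $a$, and hence form a regular sequence. So $R[f^{-1}]$ is Landweber exact.

Conversely, suppose that $f(a)\neq0$ at an unstable point $a$. By (ii), all $v_h$ lie in the maximal ideal of the noetherian local ring at $a$. They cannot form an infinite regular sequence there, so $R[f^{-1}]$ is not Landweber exact.

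Finally, in the exact case (ii) shows that $I_{n+1}$ is the unit ideal of $R[f^{-1}]$. The ideal $I_n$ is proper as soon as $f$ is non-zero at some point of height $n$. Both $\delta$ and $v_n$ vanish at the unstable points, and by (iii) both are non-zero at a point of height $n$.
\end{proof}

To pass from the roots $a_i$ to the coefficients of a polynomial, we use the following observation. Let $B\subset R$ be a graded subring over which $R$ is free, and let $t\in R$ be a linear form such that $F_{a-t}$ is defined over $B\otimes\QQ$. Then $F_{a-t}$ is defined over $R\cap(B\otimes\QQ)=B$. By \eqref{translation}, its ideals $I_h\subset B$ generate the ideals $I_h$ of $F$ in $R$. By faithful flatness, for homogeneous $f\in B$ the algebra $B[f^{-1}]$ is Landweber exact (of height $n$) if and only if $R[f^{-1}]$ is.

\begin{cor}\label{super}
Let $n\geq2$, $r\geq1$, $N\geq nr$ and $p\equiv1\bmod N$. Put $B=\ZZ_{(p)}[G_1,\dots,G_n]$ with $|G_j|=2jN$. Then the genus with
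\[
\log'(x)=(1+G_1x^N+\dots+G_nx^{nN})^{-r/N}
\]
takes values in $B$. The sequence $p,v_1,\dots,v_n$ is regular in $B$, and $B$ is a free $\ZZ_{(p)}[v_1,\dots,v_n]$-module of rank
\[
\frac1{n!}\prod_{h=1}^n\frac{p^h-1}{N}.
\]
For every homogeneous $f$ of positive degree, $B[f^{-1}]$ is Landweber exact. It has height $n$ if $f$ is the discriminant of $z^n+G_1z^{n-1}+\dots+G_n$.
\end{cor}

\begin{proof}
Take $e=N$, $m=n+1$, $\mu_1=\dots=\mu_n=r/N$ and $\mu_m=(N+1-nr)/N$. Let $t=a_m$, and embed $B$ into $R$ by
\[
z^n+G_1z^{n-1}+\dots+G_n=\prod_{i=1}^n(z-a_i+a_m).
\]
Then $R$ is free over $B$, and the given genus belongs to $F_{a-t}$. All weights are multiples of $1/N$ and their sum is $1+1/N$. So a point is unstable only if all its entries coincide, that is, if $G_1=\dots=G_n=0$. Also, the discriminant is non-zero wherever $\delta$ is. The statements about integrality and about $B[f^{-1}]$ now follow from the Theorem.

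By part (ii), the only common zero of $v_1,\dots,v_n$ in $\operatorname{Spec}B/p$ is the origin. They thus form a homogeneous system of parameters in the polynomial ring $B/p$. Hence they are a regular sequence, and $B/p$ is free over $\FF_p[v_1,\dots,v_n]$ of rank $\prod_h|v_h|/\prod_j|G_j|$. A homogeneous basis lifts to a basis of $B$, by Nakayama's lemma applied in each degree.
\end{proof}

Let $G$ be the Cayley transform of $U(1,1;\ZZ[i])$. For odd $p$, its ring of $p$-local automorphic forms is $M_*^{\ZZ_{(p)}}(G)=\ZZ_{(p)}[\alpha,\beta]$, see \cite{vBT1}.

\begin{cor}\label{gauss}
For every prime $p\equiv1\bmod4$, the genus $\varphi^L$ makes $M_*^{\ZZ_{(p)}}(G)[\Delta_G^{-1}]$ a Landweber exact algebra of height two. Hence
\[
TAF^{U(1,1;\ZZ[i])}_{(p),*}(\cdot)=BP_*(\cdot)\otimes_{\varphi^L}M_*^{\ZZ_{(p)}}(G)[\Delta_G^{-1}]
\]
is a homology theory.
\end{cor}

\begin{proof}
Apply Corollary \ref{super} with $(N,n,r)=(4,2,2)$, $G_1=-2\alpha$ and $G_2=\beta$. The discriminant is $4(\alpha^2-\beta)=2^{10}\Delta_G$.
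\end{proof}

\begin{cor}\label{picard}
Let $N\geq2$ and $p\equiv1\bmod N$.
\begin{itemize}
\item[(a)] If $p\neq N+1$, the genus with
\[
\log'(x)=(1+G_2x^{2N}+\dots+G_{N+1}x^{(N+1)N})^{-1/N}
\]
takes values in $\ZZ_{(p)}[G_2,\dots,G_{N+1}]$. Inverting any homogeneous element of positive degree gives a Landweber exact algebra. Inverting the discriminant gives one of height $N$.
\item[(b)] The genus with
\[
\log'(x)=(1+G_1x+\dots+G_{2N}x^{2N})^{-1/N}
\]
takes values in $\ZZ_{(p)}[G_1,\dots,G_{2N}]$. Inverting the discriminant gives a Landweber exact algebra of height $2N-2$.
\end{itemize}
\end{cor}

\begin{proof}
All weights are $1/N$. In (a), take $e=N$, $m=N+1$ and $t=\frac1m\sum a_i$; here $m$ is a $p$-local unit because $p\neq N+1$. In (b), take $e=1$, $m=2N$ and $t=0$. In both cases the $G_j$ are the coefficients of $\prod(z-a_i+t)$, the ring $R$ is free over the subring they generate, and the discriminant is $\delta^2$. In (a), as before, the only unstable points are those where all $G_j$ vanish. Now apply the Theorem.
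\end{proof}

For $N=3$, the curves in (a) are the Picard curves $y^3=z^4+G_2z^2+G_3z+G_4$ of \cite{vBT2}, and no prime $p\equiv1\bmod3$ is excluded. Landweber exactness and height do not depend on the local parameter used at infinity. So the height three theory constructed there for $p=7,13$ exists at all of these primes. For $N=p-1$, part (b) gives height $2p-4$, which is the maximum since all weights are at least $1/(p-1)$.

\begin{rmk}\label{automorphic}
This remark interprets the coefficient rings and is not used in any proof. Suppose that whenever $\bar\mu_i+\bar\mu_j<1$, the number $(1-\bar\mu_i-\bar\mu_j)^{-1}$ is an integer, or half an integer if $\bar\mu_i=\bar\mu_j$. By Deligne and Mostow \cite{DM,Mo} (see also \cite{Lo}), the periods of $\omega$ then identify the complex stable configurations, up to projective equivalence and permutation of equal weights, with a quotient of the $(n-1)$-ball by a lattice in $U(n-1,1)$. For $N\in\{3,4,6\}$ this lattice is arithmetic, over the Eisenstein or the Gaussian integers.

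The condition holds in Corollary \ref{picard}(a) for $N=3,4,6$, and in Corollary \ref{super} for $(N,n,r)=(6,5,1)$. In these cases the periods are homogeneous of degree $-1/N$ in the $a_i$, so $G_j$ is an automorphic form of weight $jN$. We thus get TAF-type theories in the sense of \cite{vBT1,vBT2} of heights three, four, five and six. The cases $N=4,6$ of Corollary \ref{picard}(b) belong to the Gaussian $5$-ball and the Eisenstein $9$-ball, and have heights six and ten.
\end{rmk}

We end by showing that the congruence condition on $p$ cannot be dropped.

\begin{prop}\label{sharp}
Let $p\nmid N$ and $p\not\equiv1\bmod N$. If $F$ is defined over $R$, then $v_1\equiv0\bmod p$. In that case no algebra $R[f^{-1}]$ with $f\notin pR$ is Landweber exact.
\end{prop}

\begin{proof}
Suppose that $v_1\not\equiv0$, and choose $a\in k^m$ with $v_1(a)\delta(a)\neq0$. Then $F_a$ is isomorphic to the multiplicative law, so a non-zero multiple of its invariant differential is of the form $d\psi/\psi$. By \eqref{expansion}, the Cartier operator of $C_a$ fixes $\kappa\,\omega$ for some $\kappa\in k^\times$. The operator commutes with automorphisms, so it also fixes $\zeta^*(\kappa\,\omega)=\zeta\kappa\,\omega$ for a primitive $N$-th root of unity $\zeta$. Since it is $p^{-1}$-linear, this forces $\zeta^p=\zeta$, a contradiction. The last claim holds because $v_1$ is zero in the non-zero ring $R[f^{-1}]/p$.
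\end{proof}

\begin{rmk}
For $\varphi^L$ and $p\equiv3\bmod4$, integrality itself fails. At $\alpha=\beta=1$ we have $\log'(x)=(1-x^4)^{-1}$, so $c_p=0$ and $c_{p^2}=1$, and \eqref{haz} gives $v_2=1/p$. Hence Corollary \ref{gauss} covers every odd prime at which $\varphi^L$ is integral.
\end{rmk}

\end{document}
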